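\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sY}{\mathsf{Y}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Annihilating polynomials and centralizers]{Annihilating polynomials and the centralizers of $U(\g)$ and $U_q(\g)$ in arbitrary tensor products}
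\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra. The centralizer of $U(\g)$, or of $U_q(\g)$ with $q$ transcendental, in a tensor product of $n$ irreducible representations is a quotient of a universal algebra which generalizes the Racah and Askey--Wilson algebras. The kernel of this quotient is determined for all $\g$, all $n$ and all highest weights. It is generated by the minimal polynomials of a finite list of elements, and the same list serves for all highest weights. The degrees of these elements are bounded in terms of $\g$ alone. For two representations of $\gsl_3$, each block of the centralizer is obtained by fixing the Casimir elements and imposing two explicit relations.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to present the centralizer of $U(\g)$ or $U_q(\g)$ in any tensor product of irreducible representations as a quotient of one fixed algebra, for every simple Lie algebra $\g$.

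The model for such a presentation is a conjecture of Cramp\'e, Vinet and Zaimi \cite{CVZ}, which deforms an earlier one \cite{CPV1}. It concerns $U_q(\gsl_2)$ and three spins. The fixed algebra is the Askey--Wilson algebra and, apart from one relation on its Casimir element, the proposed relations are the minimal polynomials of a short list of elements. The polynomials depend on the spins, but the list does not. The Temperley--Lieb and Birman--Murakami--Wenzl algebras, whose roles as centralizers go back to \cite{Ji,LZ}, are recovered in this way. A presentation for three equal spins which also uses the braid group was later found in \cite{CPVZ}. For more factors, generators, and relations in special cases, are given in \cite{FP}, and the fused Hecke algebras of \cite{CP} treat symmetric powers of the vector representation of $U_q(\mathfrak{gl}_N)$.

Much less is known for general representations in higher rank. The natural fixed algebra is the centralizer $Z_n(\g)$ of the diagonal copy of $U(\g)$ in $U(\g)^{\otimes n}$. The algebra $Z_2(\gsl_3)$ was described in \cite{CPV2}, and its action on multiplicity spaces was computed in \cite{CPV3}. Finding the quotient of $Z_2(\gsl_3)$ which equals the centralizer of a given tensor product is the last problem posed in \cite{CVZ}. To our knowledge it has remained open, as has its analogue for other Lie algebras of rank at least two. The Casimir elements no longer suffice, since fixing all of them in $Z_2(\gsl_3)$ leaves an infinite-dimensional algebra.

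We solve this problem for all $\g$ and $n$. The main result (Theorem \ref{th:list}) is that there are finitely many elements $c_1,\dots,c_k\in Z_n(\g)$ such that, for \emph{all} dominant weights $\lambda_1,\dots,\lambda_n$,
\begin{equation}\label{eq:intro}
\End_\g(V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n})\;\cong\; Z_n(\g)\big/\big(m_1(c_1),\dots,m_k(c_k)\big)\ ,
\end{equation}
where $m_i$ is the minimal polynomial of $c_i$ on the tensor product. The list consists of generators of $Z_n(\g)$ and of finitely many generic elements of bounded degree. One may also use all the elements up to that degree (Theorem \ref{th:kernel}). For $\gsl_N$, degree $N^2+N$ is enough, whatever $n$ and the weights. The relations can then be written without constructing any representation (Proposition \ref{pr:hankel}). Both theorems hold for $U_q(\g)$ with $q$ transcendental (Theorem \ref{th:quantum}). For $Z_2(\gsl_3)$ the answer reduces to two explicit relations per block (Theorem \ref{th:sl3}).

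These are second fundamental theorems of the kind proposed in \cite{CVZ}. They do not contain the conjecture of that paper as stated, since our list is a different one and our polynomials are not given in factorized form.

As observed in \cite[Section 5]{CVZ}, a quotient such as \eqref{eq:intro} could be too large in two ways: it could have additional irreducible representations, or a radical. We exclude both at once, without classifying any representations, by comparing the Cayley--Hamilton identity of a product with those of its factors. Imposing such identities on an abstract algebra is familiar from the work of Procesi \cite{Pr}; the point here is that a fixed finite-dimensional space of elements suffices. The main outside inputs are the simplicity of the spectrum of the Gaudin algebra, due to Rybnikov \cite{Ry}, and the method of Etingof and Schedler \cite{ES} for bounding Poisson traces.

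The paper is organized as follows. Section \ref{sec:Z} introduces $Z_n(\g)$ and its action on tensor products. Section \ref{sec:CH} deals with an arbitrary algebra: Subsection \ref{ssec:CH} proves that Cayley--Hamilton relations generate the annihilator of a module, and Subsection \ref{ssec:finite} reduces their number. Section \ref{sec:desc} applies this to $Z_n(\g)$. The kernel is found in Subsection \ref{ssec:ker}, self-extensions are bounded in Subsection \ref{ssec:ext}, and \eqref{eq:intro} is proved in Subsection \ref{ssec:list}. Section \ref{sec:q} treats $U_q(\g)$, and Section \ref{sec:sl3} treats two representations of $\gsl_3$.

\section{Diagonal centralizer and tensor products of representations}\label{sec:Z}

This section fixes the notation and collects the known facts that will be needed. Throughout, $\g$ is a complex simple Lie algebra with adjoint group $G$, rank $\ell$ and Coxeter number $h$, and $n\geq2$. Representations labelled by dominant weights are finite-dimensional.

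\subsection{The algebra $Z_n(\g)$}

Let $\Delta^{(i)}:U(\g)\to U(\g)^{\otimes i}$ be the iterated comultiplication.

\begin{definition}
The diagonal centralizer is the algebra
\[
Z=Z_n(\g)=\{z\in U(\g)^{\otimes n}\ |\ [\Delta^{(n)}(x),z]=0\ \text{for all } x\in\g\}\ .
\]
\end{definition}

We write $F_kZ$ for the space of elements of degree at most $k$ in the Poincar\'e--Birkhoff--Witt filtration. After identifying $\g$ with $\g^*$, the associated graded algebra is $\cO=\CC[\g^n]^G$. The commutator of $Z$ induces the Lie--Poisson bracket $\{\,,\,\}$ on $\cO$. The symbol of $z\in Z$ is denoted by $\bar z$.

Take $\ell$ free generators of the center of $U(\g)$, and either place them in one of the $n$ factors or apply $\Delta^{(n)}$ to them. This gives central elements $z_1,\dots,z_{(n+1)\ell}$ of $Z$. Their symbols all vanish at $(x_1,\dots,x_n)$ exactly when $x_1,\dots,x_n$ and $x_1+\dots+x_n$ are nilpotent.

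By Hilbert's finiteness theorem and Weyl's polarization theorem \cite{We}, there is an integer $\beta$, depending only on $\g$, such that $\cO$ is generated in degrees at most $\beta$ for every $n$. For $\gsl_N$ one can take $\beta=N^2$ \cite{Ra}. We fix elements $b_1,\dots,b_s\in F_\beta Z$ whose symbols generate $\cO$.

\begin{lem}\label{lem:span}
The algebra $Z$ is spanned by the ordered monomials $b_1^{k_1}\cdots b_s^{k_s}$. It is also spanned by the powers of the elements of $F_\beta Z$.
\end{lem}
\proof
Up to a non-zero factor, an ordered monomial and its symmetrization both have the symbol $\bar b_1^{k_1}\cdots\bar b_s^{k_s}$. By induction on the degree, each of the two families spans $Z$. The symmetrized monomials are the coefficients of the polynomials $(t_1b_1+\dots+t_sb_s)^k$ in $t_1,\dots,t_s$, so they lie in the span of the powers.
\endproof

\subsection{Decomposition of tensor products and centralizer}\label{ssec:decomp}

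For a sequence $\lambda=(\lambda_1,\dots,\lambda_n)$ of dominant weights, write
\[
V_\lambda=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}=\bigoplus_\nu V_\nu\otimes M_\nu\ ,\qquad M=\bigoplus_\nu M_\nu\ ,\qquad d=\dim M\ ,
\]
where the sums run over the non-zero multiplicity spaces $M_\nu$. The centralizer to be described is
\[
\cC_\lambda=\End_\g(V_\lambda)=\prod_\nu\End(M_\nu)\ .
\]
The map $U(\g)^{\otimes n}\to\End(V_\lambda)$ is surjective and $G$-equivariant. Taking invariants gives a surjection $\phi_\lambda:Z\to\cC_\lambda$. Hence the $M_\nu$ are irreducible $Z$-modules. Any two of them are distinguished by the value of some $z_j$.

For $a\in Z$, let $m_a(t)$ be the minimal polynomial of $\phi_\lambda(a)$, and let
\[
P_a(t)=\det(t-a\,|\,M)\ .
\]
Both polynomials depend on $\lambda$, and $m_a$ divides $P_a$.

\begin{prop}\label{pr:gaudin}
For every $\lambda$, some element $H\in F_hZ$ has $d$ distinct eigenvalues on $M$.
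\end{prop}
\proof
The Gaudin algebra \cite{FFR} attached to $n$ distinct real numbers is a commutative subalgebra of $Z$. It is generated by elements of degree at most $h$ \cite[Section 2]{Ry}. Rybnikov \cite[Section 3]{Ry} proved that, for all dominant weights, it acts diagonalizably and with simple joint spectrum on the space of highest weight vectors of $V_\lambda$. This space is $M$. Take for $H$ a generic linear combination of the generators.
\endproof

\section{Quotients by Cayley--Hamilton relations}\label{sec:CH}

In this section, $Z$ is any unital algebra over an algebraically closed field $\KK$ of characteristic zero. We are given finitely many finite-dimensional irreducible modules $M_\nu$, any two of which are distinguished by the value of a central element of $Z$. We keep the notation $M$, $d$, $m_a$ and $P_a$, and we write $\det a$ for the determinant of $a$ on $M$. Let $J$ be the annihilator of $M$, so that $Z/J=\prod_\nu\End(M_\nu)$.

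Let $S$, $T$ and $E$ be finite-dimensional subspaces of $Z$ containing $1$, with $TS\subseteq E$. We assume the following.
\begin{enumerate}
\item[(A1)] The powers of the elements of $S$ span $Z$.
\item[(A2)] Some $H\in T$ has $d$ distinct eigenvalues on $M$.
\end{enumerate}

\subsection{Generators of the annihilator}\label{ssec:CH}

We start with a criterion for a quotient to be equal to $Z/J$.

\begin{lem}\label{lem:corner}
Let $Q$ be a quotient of $Z$ by an ideal contained in $J$. Suppose that $e_1,\dots,e_d\in Q$ are orthogonal idempotents with sum $1$, each of rank one on $M$, and that $e_iQe_i=\KK e_i$ for all $i$. Then $Q=Z/J$.
\end{lem}
\proof
Each $e_i$ acts non-trivially on exactly one module $M_{\nu(i)}$. It is enough to show that an element $x\in e_iQe_j$ acting by zero on $M$ is zero.

Suppose that $\nu(i)\neq\nu(j)$, and let $z$ be a central element with different values $\chi_i$ and $\chi_j$ on these two modules. The element $ze_i$ lies in $e_iQe_i$, so it equals $\chi_ie_i$. Likewise $ze_j=\chi_je_j$. Then $\chi_ix=zx=\chi_jx$, and $x=0$.

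Suppose that $\nu(i)=\nu(j)$. Choose $y\in e_jQe_i$ and $y'\in e_iQe_j$ which act as matrix units, so that $yy'$ acts as $e_j$. Since $e_jQe_j=\KK e_j$, we have $yy'=e_j$. Since $xy\in\KK e_i$ acts by zero, $xy=0$. Hence $x=xyy'=0$.
\endproof

\begin{thm}\label{th:CH}
Under (A1) and (A2), the two-sided ideal $J$ is generated by the elements $P_a(a)$ with $a\in E$.
\end{thm}
\proof
These elements belong to $J$ by the Cayley--Hamilton theorem. Let $Q$ be the quotient of $Z$ by the ideal that they generate. All computations below take place in $Q$.

\emph{Adjugates.} For $a\in E$, write $P_a(t)=(-1)^d\det a+tR_a(t)$ and set $a^\sharp=(-1)^{d-1}R_a(a)$. The map $a\mapsto a^\sharp$ is a polynomial map from $E$ to a finite-dimensional subspace of $Q$, and
\begin{equation}\label{eq:adj}
a\,a^\sharp=a^\sharp a=\det a\ .
\end{equation}
In particular, every $a\in E$ with $\det a\neq0$ is invertible in $Q$.

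\emph{Inverses span $Q$.} Let $Q'$ be the span of the elements $c^{-1}$ with $c\in S$ and $\det c\neq0$. Such $c$ are Zariski dense in $S$, so $Q'$ contains $c^\sharp$ for every $c\in S$. By \eqref{eq:adj}, we have the identity of formal power series
\[
\sum_{k\geq0}\epsilon^kc^k=\frac{(1-\epsilon c)^\sharp}{\det(1-\epsilon c)}\ .
\]
The coefficients of the right-hand side are in $Q'$. Thus $Q'$ contains all powers of elements of $S$, and $Q'=Q$ by (A1).

\emph{Corners.} Let $\xi_1,\dots,\xi_d$ be the eigenvalues of $H$. They are distinct and $P_H(H)=0$. Lagrange interpolation therefore gives orthogonal idempotents $e_1,\dots,e_d$ with sum $1$, each of rank one on $M$, such that $He_i=e_iH=\xi_ie_i$. Take $c\in S$ with $\det c\neq0$. If $\xi$ is not an eigenvalue of $H$, then $(H-\xi)c\in E$ is invertible, and \eqref{eq:adj} gives
\[
\big((H-\xi)c\big)^\sharp=\det(c)\det(H-\xi)\,c^{-1}(H-\xi)^{-1}=\det(c)\,c^{-1}\sum_{j=1}^de_j\prod_{k\neq j}(\xi_k-\xi)\ .
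\]
The first and last expressions are polynomials in $\xi$, so they agree for all $\xi$. With $x=H-\xi_i$ and $\kappa=\prod_{k\neq i}(\xi_k-\xi_i)\neq0$, we obtain
\begin{equation}\label{eq:xc}
(xc)^\sharp=\kappa\det(c)\,c^{-1}e_i\ .
\end{equation}
Now apply \eqref{eq:adj} to $xc+\eta\in E$, for a scalar $\eta$, and take the coefficient of $\eta$. This gives
\[
(xc)^\sharp+xc\,u=\delta
\]
for some $u\in Q$ and $\delta\in\KK$. Multiply on the left by $e_i$. Since $e_ix=0$, equation \eqref{eq:xc} yields
\[
\kappa\det(c)\,e_ic^{-1}e_i=\delta\,e_i\ .
\]
The elements $c^{-1}$ span $Q$, so $e_iQe_i=\KK e_i$ for every $i$. Lemma \ref{lem:corner} concludes the proof.
\endproof

\begin{rem}
The products in $TS$ cannot be omitted. Take $Z=U(\gsl_2)$, $S=T=\CC\oplus\gsl_2$, and let $M$ have spin $j\geq1$. Then (A1) and (A2) hold, but the relations $P_a(a)=0$ with $a\in S$ are also satisfied in the representation of spin $j-1$.
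\end{rem}

\subsection{Reduction to finitely many elements}\label{ssec:finite}

Two more assumptions are needed. Here $r$ is a positive integer.
\begin{enumerate}
\item[(A3)] The ordered monomials in some elements $b_1,\dots,b_s$ span $Z$.
\item[(A4)] For every $\nu$, $\dim\Ext^1_Z(M_\nu,M_\nu)\leq r$.
\end{enumerate}

\begin{prop}\label{pr:finite}
Under (A1)--(A4), the tuples $(a_1,\dots,a_r)\in E^r$ for which $J$ is generated by
\[
m_{b_1}(b_1),\dots,m_{b_s}(b_s),\ P_{a_1}(a_1),\dots,P_{a_r}(a_r)
\]
form a non-empty Zariski open subset of $E^r$.
\end{prop}
\proof
Let $Q_0$ be the quotient of $Z$ by the elements $m_{b_j}(b_j)$. It is finite-dimensional by (A3). The ideal of $Q_0$ generated by the $P_{a_i}(a_i)$ is the image of a linear map from $(Q_0\otimes Q_0)^r$ to the image of $J$ in $Q_0$. This map depends polynomially on the $a_i$, so its surjectivity is an open condition.

It remains to find one such tuple. If a finite-dimensional $Z$-module is not a direct sum of copies of the $M_\nu$, then it is not killed by $J$. By Theorem \ref{th:CH}, $P_a(a)$ acts non-trivially on it for all $a$ in a non-empty open subset of $E$. We can therefore choose $a_1,\dots,a_r$ successively, setting $Q_i=Q_{i-1}/(P_{a_i}(a_i))$, so that $P_{a_i}(a_i)$ acts non-trivially on the following finitely many modules:
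\begin{itemize}
\item each irreducible $Q_{i-1}$-module other than the $M_\nu$;
\item for each $\nu$, one non-split self-extension of $M_\nu$ over $Q_{i-1}$, if there is any.
\end{itemize}
The only irreducible $Q_r$-modules are then the $M_\nu$. The spaces $\Ext^1_{Q_i}(M_\nu,M_\nu)$ are subspaces of $\Ext^1_Z(M_\nu,M_\nu)$ which decrease strictly with $i$ until they vanish. By (A4) they vanish for $i=r$. There are no non-split extensions between different $M_\nu$, because their central characters differ. Hence $Q_r$ is semisimple, and $Q_r=Z/J$.
\endproof

\section{Algebraic description of the centralizer $\cC_\lambda$}\label{sec:desc}

We return to $Z=Z_n(\g)$ and put $E=F_{\beta+h}Z$. This space does not depend on $\lambda$.

\subsection{Kernel}\label{ssec:ker}

\begin{thm}\label{th:kernel}
For every $\lambda$, the kernel of $\phi_\lambda$ is generated by the elements $P_a(a)$ with $a\in E$. Consequently,
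\[
\cC_\lambda\cong Z_n(\g)\big/\big(m_a(a)\ :\ a\in F_{\beta+h}Z\big)\ .
\]
\end{thm}
\proof
Apply Theorem \ref{th:CH} with $S=F_\beta Z$ and $T=F_hZ$. Assumption (A1) is in Lemma \ref{lem:span}, and (A2) is Proposition \ref{pr:gaudin}. The second statement follows because $m_a(a)$ is in the kernel and $m_a$ divides $P_a$.
\endproof

These relations can be written down from the weights alone. Let $z\mapsto z^\natural$ be the projection of $U(\g)^{\otimes n}$ onto its center along the span of the commutators. Let $\tau_\lambda(z)$ be the scalar by which $z^\natural$ acts on $V_\lambda$. By the Harish-Chandra isomorphism, $\tau_\lambda(z)$ is a polynomial in $\lambda_1,\dots,\lambda_n$.

\begin{prop}\label{pr:hankel}
The kernel of $\phi_\lambda$ is generated by the determinants
\[
\Theta_\lambda(a)=\begin{vmatrix}
\tau_\lambda(1)&\tau_\lambda(a)&\cdots&\tau_\lambda(a^d)\\
\vdots&\vdots&&\vdots\\
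\tau_\lambda(a^{d-1})&\tau_\lambda(a^d)&\cdots&\tau_\lambda(a^{2d-1})\\
1&a&\cdots&a^d
\end{vmatrix}\ ,\qquad a\in E\ ,
\]
where $d$ is the number of irreducible summands of $V_\lambda$.
\end{prop}
\proof
Commutators have trace zero, so $\tau_\lambda$ is the normalized trace on $V_\lambda$. Thus $\tau_\lambda(a^k)=\sum_{i=1}^dw_i\xi_i^k$, where the $\xi_i$ are the eigenvalues of $a$ on $M$, and $w_i=\dim V_\nu/\dim V_\lambda$ when $\xi_i$ comes from $M_\nu$. Factorizing into Vandermonde determinants gives
\[
\Theta_\lambda(a)=\prod_iw_i\ \prod_{i<j}(\xi_i-\xi_j)^2\ P_a(a)\ .
\]
By Proposition \ref{pr:gaudin}, the scalar factor is non-zero on a dense subset of $E$. Hence the $\Theta_\lambda(a)$ and the $P_a(a)$ have the same linear span.
\endproof

\subsection{Self-extensions of the multiplicity spaces}\label{ssec:ext}

To use Proposition \ref{pr:finite}, we need a bound in (A4) which is independent of $\lambda$. Let $I\subset\cO$ be the ideal generated by the symbols $\bar z_j$. The next lemma is an instance of the finiteness theorem of Etingof and Schedler \cite{ES}. We follow their argument and check its geometric hypothesis.

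\begin{lem}\label{lem:HP}
The vector space $\cO/(I+\{\cO,\cO\})$ is finite-dimensional.
\end{lem}
\proof
Let $p=(\bar b_1,\dots,\bar b_s):\g^n\to\CC^s$ be the quotient map. Let $\tilde I\subset\CC[t_1,\dots,t_s]$ be the preimage of $I$, and let $\cX\subset\CC^s$ be its zero set. For each $f\in\cO$, lift the derivation $\{f,\cdot\}$ to a polynomial vector field $\xi_f$ on $\CC^s$.

We claim that if $\cX'\subseteq\cX$ is an irreducible subvariety, then at a general point $x\in\cX'$ the span of the vectors $\xi_f(x)$ contains $T_x\cX'$.

Put $\mu(x_1,\dots,x_n)=x_1+\dots+x_n$. Every point of $\cX$ is the image of a point with closed $G$-orbit. By Luna's slice theorem \cite{Lu}, the stabilizers of such points are reductive and fall into finitely many conjugacy classes, and the points with closed orbit and a given stabilizer form a constructible set. There are also finitely many nilpotent orbits. We can therefore find a reductive subgroup $K$, nilpotent orbits $\OO_0,\dots,\OO_n$, and a smooth irreducible subvariety $\cY$ of $\OO=\OO_1\times\dots\times\OO_n$ with the following properties: $p(\cY)$ is a dense subset of $\cX'$, $\mu(\cY)\subseteq\OO_0$, and every point of $\cY$ has a closed orbit with stabilizer $K$. At a general $y\in\cY$, we have $dp(T_y\cY)=T_{p(y)}\cX'$.

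Let $v\in T_y\cY$. It is fixed by $K$, and $d\mu(v)$ is a $K$-fixed vector in $[\g,\mu(y)]$. Since $K$ is reductive, $d\mu(v)=[u,\mu(y)]$ for some $u\in\g^K$. The vector $v'=v-u\cdot y\in T_y\OO$ is $K$-fixed, with $d\mu(v')=0$ and $dp(v')=dp(v)$. Let $\omega$ be the symplectic form of $\OO$. Because $\mu$ is the moment map, the $K$-invariant linear form $\omega(v',\cdot)$ vanishes on $\g\cdot y$. Extend it to a $K$-invariant linear form $\alpha$ on $\g^n$.

Let $\mathfrak a$ be the ideal of the closed orbit $Gy$. The $G$-invariant sections of the conormal bundle $\mathfrak a/\mathfrak a^2$ correspond to the $K$-invariant conormal vectors at $y$, and they lift to $\mathfrak a^G$ since $G$ is reductive. So $\alpha=df_y$ for some $f\in\cO$. The Hamiltonian vector field of $f$ takes the value $\pm v'$ at $y$. Hence $dp(v)=\pm\xi_f(p(y))$, which proves the claim.

It follows that the set of $x\in\cX$ at which the $\xi_f(x)$ span a space of dimension $k$ has dimension at most $k$. Let $D$ be the algebra of polynomial differential operators on $\CC^s$. The right $D$-module $N=D/(\tilde ID+\sum_f\xi_fD)$ has its characteristic variety in
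\[
\{(x,\zeta)\in T^*\CC^s\ |\ x\in\cX,\ \zeta(\xi_f(x))=0\ \text{for all } f\}\ .
\]
This set has dimension at most $s$, so $N$ is holonomic. By Bernstein's theorem \cite{Be}, the space $N\otimes_D\CC[t_1,\dots,t_s]$ is finite-dimensional. This space is $\cO/(I+\{\cO,\cO\})$.
\endproof

We define
\begin{equation}\label{eq:r}
r=(n+1)\ell+\dim\cO/(I+\{\cO,\cO\})\ .
\end{equation}

\begin{prop}\label{pr:ext}
For all $\lambda$ and $\nu$, $\dim\Ext^1_Z(M_\nu,M_\nu)\leq r$.
\end{prop}
\proof
Let $\pi:Z\to\End(M_\nu)$ be the action. The space $\Ext^1_Z(M_\nu,M_\nu)$ consists of the derivations $\theta:Z\to\End(M_\nu)$ modulo inner ones. The linear form $\Tr\circ\,\theta$ vanishes on $[Z,Z]$, and it is zero if $\theta$ is inner. Conversely, suppose that it is zero. For $x\in\ker\pi$ and $a\in Z$, we have $\Tr(\theta(x)\pi(a))=\Tr\theta(xa)=0$, so $\theta(x)=0$. Then $\theta$ is a derivation of the matrix algebra $\End(M_\nu)$, and it is inner. The map $\theta\mapsto\Tr\circ\,\theta$ is thus injective on $\Ext^1_Z(M_\nu,M_\nu)$.

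Let $\chi_j$ be the value of $z_j$ on $M_\nu$. Each $\theta(z_j)$ commutes with $\pi(Z)$ and is therefore a scalar. The conditions $\theta(z_j)=0$ define a subspace of codimension at most $(n+1)\ell$. For $\theta$ in this subspace, $\Tr\circ\,\theta$ vanishes on
\[
[Z,Z]+\sum_j(z_j-\chi_j)Z\ .
\]
The associated graded of this space contains $I+\{\cO,\cO\}$, so its codimension in $Z$ is at most $\dim\cO/(I+\{\cO,\cO\})$.
\endproof

\subsection{A finite list of annihilating polynomials}\label{ssec:list}

\begin{thm}\label{th:list}
Let $r$ be given by \eqref{eq:r}. If $(a_1,\dots,a_r)$ lies outside a certain countable union of proper algebraic subsets of $E^r$, then for every $\lambda$ the map $\phi_\lambda$ induces an isomorphism
\[
Z_n(\g)\big/\big(m_{b_1}(b_1),\dots,m_{b_s}(b_s),\ m_{a_1}(a_1),\dots,m_{a_r}(a_r)\big)\ \cong\ \cC_\lambda\ .
\]
If the $b_j$ are chosen in the split rational form of $Z$, this holds whenever the coordinates of $a_1,\dots,a_r$ in a rational basis of $E$ are algebraically independent over $\mathbb{Q}$.
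\end{thm}
\proof
Assumptions (A1) and (A2) were checked in Theorem \ref{th:kernel}, (A3) is in Lemma \ref{lem:span}, and (A4) is Proposition \ref{pr:ext}. For each $\lambda$, Proposition \ref{pr:finite} gives a non-empty open subset of $E^r$. On this subset the isomorphism holds, because $m_{a_i}$ divides $P_{a_i}$. There are countably many $\lambda$. Finally, the modules $M_\nu$ are defined over $\mathbb{Q}$. If the $b_j$ are too, then so are these open sets, and they contain every point with algebraically independent coordinates.
\endproof

In particular, a $Z$-module of any dimension on which these $s+r$ relations hold is a direct sum of multiplicity spaces of $V_\lambda$.

\section{Centralizers of $U_q(\g)$}\label{sec:q}

We now prove the same results for the quantum algebra. The number $q$ is assumed to be transcendental.

\subsection{The algebra $Z_n^q(\g)$}

Fix a root $q^{1/m}$ such that $m(\mu,\mu')$ is an integer for all weights $\mu,\mu'$. Let $U_q=U_q(\g)$ be the simply connected form, whose Cartan part is indexed by the weight lattice. All modules are of type $1$. The universal $R$-matrix satisfies
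\[
\Delta^{op}(u)R=R\Delta(u)\ ,\qquad(\Delta\otimes\id)R=R_{13}R_{23}\ ,\qquad(\id\otimes\Delta)R=R_{13}R_{12}\ .
\]
Let $\sV$ be the direct sum of the fundamental representations, and set
\[
L=(\pi_\sV\otimes\id)(R_{21}R_{12})\in\End(\sV)\otimes U_q\ ,\qquad L^{(i)}=(\id\otimes\Delta^{(i)})(L)\otimes1^{\otimes(n-i)}\ .
\]

\begin{definition}
The space $F_kZ^q$ consists of the elements of $U_q^{\otimes n}$ which commute with $\Delta^{(n)}(U_q)$ and are linear combinations of products of at most $k$ entries of $L^{(1)},\dots,L^{(n)}$. Their union is the algebra $Z^q=Z_n^q(\g)$.
\end{definition}

Up to conventions, $Z^q$ is the quantum moduli algebra of the sphere with $n+1$ punctures, embedded in $U_q^{\otimes n}$ by the Alekseev map \cite{BR}. For $\gsl_2$ it is the higher rank Askey--Wilson algebra generated by the intermediate Casimir elements \cite{CL}. These identifications will not be used. We write $\cC^q_\lambda$ for the centralizer of $U_q$ in $V_\lambda$, and $m_a$ for the minimal polynomial of $a\in Z^q$ on $V_\lambda$.

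\subsection{Classical limit}

Let $A=\CC[[\hbar]]$, and let $\KK$ be an algebraic closure of $\CC((\hbar))$. There is a field isomorphism $\KK\cong\CC$ which sends $e^{\hbar/m}$ to $q^{1/m}$, since both elements are transcendental and both fields are algebraically closed of the same cardinality. The objects above are defined over $\mathbb{Q}(q^{1/m})$. We may thus work over $\KK$ with $q=e^\hbar$. By the Poincar\'e--Birkhoff--Witt theorem, $U_q^{\otimes n}$ is then a subalgebra of $U_\hbar^{\otimes n}\otimes_A\KK$, where $U_\hbar$ is the $\hbar$-adic quantum algebra and its tensor powers are completed.

Drinfeld \cite{Dr} showed that there is an algebra isomorphism $U_\hbar\cong U(\g)[[\hbar]]$ which is the identity modulo $\hbar$. Together with complete reducibility for $\g$, this implies that \emph{taking invariants is an exact functor on $U_\hbar$-modules which are finitely generated over $A$}. It also shows that the quantum multiplicity spaces come from free $A$-modules $M_{\nu,\hbar}$ which reduce to $M_\nu$ modulo $\hbar$.

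We use the usual rescaling of the quantum duality principle \cite{Ga}. Regard $\sV$ as a $U_\hbar$-module, free over $A$, and let $\sW$ be the $A$-dual of $\End_A(\sV)$. For $f\in\sW$, define
\[
\sY=\frac{L-1}{\hbar}\ ,\qquad y_i(f)=(f\otimes\id)\Big(\frac{L^{(i)}-1}{\hbar}\Big)\in U_\hbar^{\otimes n}\ .
\]
Modulo $\hbar$, the matrix $\sY$ is a non-zero multiple of the Casimir tensor. So $y_i(f)$ reduces to $\Delta^{(i)}(\gamma(f))\otimes1^{\otimes(n-i)}$, where $\gamma$ is a surjective $\g$-equivariant map from $\sW_0=\sW/\hbar\sW$ to $\g$. Let $\Lambda_k$ be the $A$-span of the products of at most $k$ elements $y_i(f)$, and let $\Lambda=\bigcup_k\Lambda_k$. The algebra $U_\hbar$ acts on $U_\hbar^{\otimes n}$ by the adjoint action $\ad$ through $\Delta^{(n)}$. Its invariants are the elements which commute with $\Delta^{(n)}(U_\hbar)$.

\begin{lem}\label{lem:comm}
The maps $y_i$ are $U_\hbar$-equivariant, so each $\Lambda_k$ is stable under $\ad$. For $i\leq j$,
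\begin{equation}\label{eq:comm}
[y_j(f'),y_i(f)]\equiv y_i(\gamma(f')\cdot f)\pmod{\hbar\Lambda_2}\ .
\end{equation}
\end{lem}
\proof
We use Sweedler's notation and denote the antipode by $\mathsf S$. The matrix $L^{(i)}$ commutes with $(\pi_\sV\otimes\Delta^{(n)})\Delta(u)$ for all $u$. It follows that
\[
(\id\otimes\ad u)(L^{(i)})=\sum(\pi_\sV(\mathsf Su_{(1)})\otimes1)\,L^{(i)}\,(\pi_\sV(u_{(2)})\otimes1)\ .
\]
The same formula holds for the identity matrix. This is the first statement, for the action $(u\cdot f)(x)=\sum f(\mathsf Su_{(1)}\,x\,u_{(2)})$ on $\sW$.

Label the space $\sV$ by $0$. The properties of $R$ give $(\id\otimes\Delta)(L)=R_{10}L_{02}R_{01}$. In terms of entries, this reads
\[
\Delta(\sY_{ab})=\sum_{c,e}u_{ab}^{ce}\otimes\sY_{ce}+\sY_{ab}\otimes1\ ,\qquad u_{ab}^{ce}=(R_{10})_{ac}(R_{01})_{eb}\equiv\delta_{ac}\delta_{eb}\pmod\hbar\ .
\]
The element $x=y_i(f)$ lies in the first $j$ factors, so $\Delta^{(j)}(w)\,x=\sum\ad(w_{(1)})(x)\,\Delta^{(j)}(w_{(2)})$ for all $w\in U_\hbar$. Taking $w=\sY_{ab}$, we find
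\[
\Delta^{(j)}(\sY_{ab})\,x\equiv x\,\Delta^{(j)}(\sY_{ab})+\ad(\sY_{ab})(x)\pmod{\hbar\Lambda_2}\ ,
\]
which is \eqref{eq:comm}.
\endproof

\begin{lem}\label{lem:limit}
There is a $\g$-equivariant surjective homomorphism
\[
U(\g)^{\otimes n}\otimes\CC[t_1,\dots,t_p]\to\Lambda/\hbar\Lambda\ ,
\]
where the $t_k$ are invariant and $p$ depends only on $\g$ and $n$. Its composition with the reduction map $\Lambda/\hbar\Lambda\to U(\g)^{\otimes n}$ is the evaluation at $t_1=\dots=t_p=0$.
\end{lem}
\proof
Decompose $\sW_0=\g\oplus\ker\gamma$ as a $\g$-module, and compute in $\Lambda/\hbar\Lambda$. Let $f\in\ker\gamma$. By \eqref{eq:comm}, $y_i(f)$ commutes with $y_j(f')$ for $j\leq i$. Using \eqref{eq:comm} with $j=i$, we deduce that $y_i(\g\cdot f)=0$. Then \eqref{eq:comm} shows that $y_i(f)$ also commutes with $y_j(f')$ for $j>i$. Thus the $y_i(f)$ with $f\in\ker\gamma$ are central and invariant. We send the $t_k$ to a basis of their span.

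For $x,x'\in\g$, relation \eqref{eq:comm} gives $[y_j(x'),y_i(x)]=y_{\min(i,j)}([x',x])$. So the maps $y_i-y_{i-1}$, with $y_0=0$, define $n$ commuting copies of $\g$. Together with the $t_k$, they generate $\Lambda/\hbar\Lambda$.
\endproof

\subsection{Algebraic description of $\cC^q_\lambda$}

Let $\beta'$ be such that the invariant algebra $S(\sW_0^{\oplus n})^G$ is generated in degrees at most $\beta'$ for all $n$. It depends only on $\g$.

\begin{thm}\label{th:quantum}
Let $q$ be transcendental, and put $E^q=F_{\beta'+h}Z^q$.
\begin{enumerate}
\item[(i)] For every $\lambda$, the map $Z^q\to\cC^q_\lambda$ is surjective, and its kernel is generated by the elements $m_a(a)$ with $a\in E^q$.
\item[(ii)] There are $c_1,\dots,c_k\in E^q$ such that, for every $\lambda$,
\[
\cC^q_\lambda\cong Z_n^q(\g)\big/\big(m_{c_1}(c_1),\dots,m_{c_k}(c_k)\big)\ .
\]
\end{enumerate}
\end{thm}
\proof
Let $\cZ_k$ and $\cZ$ be the invariants of $\Lambda_k$ and $\Lambda$, so that $\cZ_k\otimes_A\KK=F_kZ^q$. The reduction map sends $\Lambda_k$ onto the elements of degree at most $k$ of $U(\g)^{\otimes n}$. By exactness, it sends $\cZ_k$ onto $F_kZ$. We check the assumptions of Section \ref{sec:CH}, with $S=F_{\beta'}Z^q$ and $T=F_hZ^q$.

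\emph{The modules.} The map $\cZ\to\prod_\nu\End_A(M_{\nu,\hbar})$ is surjective modulo $\hbar$, and hence surjective by Nakayama's lemma. The invariants of $\Lambda$ for a single tensor factor are central in $U_\hbar$ and reduce onto the center of $U(\g)$. Their images under $\Delta^{(n)}$ are central elements of $\cZ$ which distinguish the modules $M_{\nu,\hbar}$.

\emph{(A2).} Lift the element $H$ of Proposition \ref{pr:gaudin} to $\cZ_h$. The discriminant of its characteristic polynomial is non-zero modulo $\hbar$.

\emph{(A1) and (A3).} By \eqref{eq:comm}, the graded algebra $\bigoplus_k\Lambda_k/(\Lambda_{k-1}+\hbar\Lambda_k)$ is commutative, so it is a quotient of $S(\sW_0^{\oplus n})$. By exactness, its algebra of invariants is $\bigoplus_k\cZ_k/(\cZ_{k-1}+\hbar\cZ_k)$, and this algebra has finitely many homogeneous generators, of degrees at most $\beta'$. Lift each of them to an element $b_j$ of the corresponding $\cZ_k$. The ordered monomials of weighted degree $k$ in the $b_j$ span $\cZ_k$ modulo $\cZ_{k-1}+\hbar\cZ_k$, and so do their symmetrizations. By Nakayama's lemma and induction on $k$, each of the two families spans $\cZ$ over $A$. This gives (A3), and (A1) follows as in Lemma \ref{lem:span}.

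\emph{(A4).} Let $\mathcal D$ be the $A$-module of $A$-linear derivations $\cZ\to\End_A(M_{\nu,\hbar})$. The algebra $\cZ$ is finitely generated. So $\mathcal D$ is free of finite rank, and $\mathcal D\otimes_A\KK$ is the corresponding space of derivations of $Z^q$. A derivation which vanishes modulo $\hbar$ is $\hbar$ times a derivation. Hence $\mathcal D/\hbar\mathcal D$ embeds in the space of derivations $\cZ/\hbar\cZ\to\End(M_\nu)$. On both sides, the inner derivations form a space of dimension $(\dim M_\nu)^2-1$. Therefore
\[
\dim\Ext^1_{Z^q}(M_{\nu,\hbar}\otimes\KK,M_{\nu,\hbar}\otimes\KK)\leq\dim\Ext^1_{\cZ/\hbar\cZ}(M_\nu,M_\nu)\ .
\]
By Lemma \ref{lem:limit} and exactness, $\cZ/\hbar\cZ$ is a quotient of $Z\otimes\CC[t_1,\dots,t_p]$. A derivation of this tensor product sends each $t_k$ to a scalar. By Proposition \ref{pr:ext}, the right-hand side is thus at most $r+p$, which is independent of $\lambda$ and $\nu$.

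Statement (i) now follows from Theorem \ref{th:CH}. For (ii), take the $b_j$ together with a point of $(E^q)^{r+p}$ lying in all the open sets given by Proposition \ref{pr:finite}. Such a point exists because these sets are countably many and $\KK$ is uncountable.
\endproof

\section{Quotient of $Z_2(\gsl_3)$ and Clebsch--Gordan series}\label{sec:sl3}

In this section, $\g=\gsl_3$ and $n=2$. No generic element is needed in this case, and the relations can be made explicit.

\subsection{The algebra $Z_2(\gsl_3)$}

We recall the results of \cite{CPV2,CPV3}, in the normalization of \cite{CPV3}. The algebra $Z$ is generated by the six Casimir elements $z_j$ and two elements $X$ and $Y$, of degrees $3$ and $4$. With $W=[X,Y]$, the algebra $\cO/I$ is generated by $\bar X$, $\bar Y$ and $\bar W$, which satisfy
\begin{equation}\label{eq:E6}
\{\bar X,\bar Y\}=\bar W\ ,\qquad\{\bar X,\bar W\}=-6\bar Y^2\ ,\qquad\bar W^2+4\bar Y^3=\bar X^4\ .
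\end{equation}
On each $M_\nu$, the eigenvalues of $X$ are distinct. Moreover, $X$ and $Y$ act in a common basis by tridiagonal matrices $(x_{jk})$ and $(y_{jk})$, whose entries are given in closed form in \cite[Section 1.3]{CPV3}.

Let $d_\nu=\dim M_\nu$, and define two polynomials $f_\nu$ and $g_\nu$ by
\[
\det(t-X-\epsilon Y\,|\,M_\nu)=f_\nu(t)+\epsilon\,g_\nu(t)+O(\epsilon^2)\ ,\qquad f_\nu(t)=\sum_kf_{\nu,k}t^k\ .
\]
This determinant is the term $D_{d_\nu}$ of the recurrence
\[
D_j=(t-x_{jj}-\epsilon y_{jj})D_{j-1}-(x_{j-1,j}+\epsilon y_{j-1,j})(x_{j,j-1}+\epsilon y_{j,j-1})D_{j-2}\ ,
\]
with $D_0=1$ and $D_{-1}=0$.

\begin{definition}
The algebra $\overline Z^{\,\nu}(\lambda_1,\lambda_2)$ is the quotient of $Z_2(\gsl_3)$ obtained by setting each $z_j$ equal to its value $\chi_j$ on $M_\nu$ and imposing
\begin{equation}\label{eq:two}
f_\nu(X)=0\ ,\qquad g_\nu(X)+\sum_kf_{\nu,k}\sum_{i+j=k-1}X^iYX^j=0\ .
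\end{equation}
\end{definition}

\subsection{Isomorphism with the centralizer}

\begin{thm}\label{th:sl3}
For all dominant weights $\lambda_1$ and $\lambda_2$, and every $V_\nu$ occurring in $V_{\lambda_1}\otimes V_{\lambda_2}$, we have $\overline Z^{\,\nu}(\lambda_1,\lambda_2)\cong\End(M_\nu)$. Hence
\[
\End_{\gsl_3}(V_{\lambda_1}\otimes V_{\lambda_2})\cong\bigoplus_\nu\overline Z^{\,\nu}(\lambda_1,\lambda_2)\ .
\]
\end{thm}
\proof
Relations \eqref{eq:two} hold on $M_\nu$, since they are the terms of order $0$ and $1$ in $\epsilon$ of the Cayley--Hamilton identity of $X+\epsilon Y$.

We first show that, for every $\xi\in\CC$,
\begin{equation}\label{eq:sl3span}
Z=\CC+\CC Y+(X-\xi)Z+Z(X-\xi)+\sum_j(z_j-\chi_j)Z\ .
\end{equation}
The right-hand side contains $[X,Z]$. Its associated graded therefore contains $1$, $\bar Y$, the ideal $I+\bar X\cO$ and the space $\{\bar X,\cO\}$. Modulo this ideal, $\cO$ is spanned by the monomials $\bar Y^k$ and $\bar Y^k\bar W$, and \eqref{eq:E6} gives
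\[
\{\bar X,\bar Y^{k+1}\}\equiv(k+1)\bar Y^k\bar W\ ,\qquad\{\bar X,\bar Y^k\bar W\}\equiv-(4k+6)\bar Y^{k+2}\qquad(k\geq0)\ .
\]
So the associated graded is all of $\cO$, and \eqref{eq:sl3span} follows.

Let $Q=\overline Z^{\,\nu}(\lambda_1,\lambda_2)$. The first relation in \eqref{eq:two} provides the spectral idempotents $e_i\in Q$ of $X$, attached to the simple roots $\xi_i$ of $f_\nu$. By \eqref{eq:sl3span} with $\xi=\xi_i$, the space $e_iQe_i$ is spanned by $e_i$ and $e_iYe_i$. Multiplying the second relation on both sides by $e_i$ gives
\[
g_\nu(\xi_i)\,e_i+f_\nu'(\xi_i)\,e_iYe_i=0\ .
\]
Since $f_\nu'(\xi_i)\neq0$, we get $e_iQe_i=\CC e_i$. Lemma \ref{lem:corner}, applied to the single module $M_\nu$, concludes the proof.
\endproof

As an example, let $\lambda_1=\lambda_2=\nu$ be the highest weight of the adjoint representation. Then $d_\nu=2$, and the formulas of \cite{CPV3} give
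\[
X=\begin{pmatrix}-7/2&-1\\1&7/2\end{pmatrix}\ ,\qquad Y=\begin{pmatrix}-15/4&-3\\-3&-15/4\end{pmatrix}\ .
\]
Thus $f_\nu(t)=t^2-\frac{45}{4}$ and $g_\nu(t)=\frac{15}{2}t$. Once the Casimir elements are fixed, this block is cut out of $Z_2(\gsl_3)$ by
\[
4X^2=45\ ,\qquad2(XY+YX)+15X=0\ .
\]

\section{Conclusion and perspectives}

We have shown that the form of presentation proposed in \cite{CVZ} for three spins is available in general. For every simple Lie algebra and any number of factors, the centralizer is the quotient of a universal algebra by the annihilating polynomials of a fixed finite list of elements. This holds for $U(\g)$ and for $U_q(\g)$ with $q$ transcendental. For $Z_2(\gsl_3)$, the quotient asked for in \cite{CVZ} is given by \eqref{eq:two}.

The list of Theorem \ref{th:list} is not optimized. It would be interesting to compute the number $r$ in \eqref{eq:r}, to find the shortest possible list, and to know whether a list with rational coefficients always exists.

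The assumption that $q$ is transcendental was used only to deduce (A1)--(A4) from the classical case. A direct proof of these four properties would extend Theorem \ref{th:quantum} to all $q$ which are not roots of unity. At roots of unity the centralizers need not be semisimple, and Theorem \ref{th:CH} would have to be modified.

Finally, Section \ref{sec:CH} makes no reference to tensor products. It gives a presentation for the action of $U(\g)^K$ on the multiplicity spaces of any connected reductive subgroup $K\subset G$, as soon as (A2) is known in bounded degree.

\end{document}
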